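\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Hadamard cubes and tripartite Bell inequalities]{Hadamard cubes and explicit tripartite Bell inequalities with polynomial violation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Entanglement can increase the bias of a three-player XOR game by an unbounded factor. This has been known since 2008, by probabilistic arguments. We give an explicit family of games for which the factor is a fixed power of the number of questions. For $v=2^{12m}$, a short formula over a finite field defines a three-dimensional Hadamard matrix of order~$v$ and propriety~$3$. In the corresponding game the three questions are independent and uniform, the classical bias is $O(v^{-19/24})$, and the entangled bias is $\Omega(v^{-3/4})$. The shared state is explicit as well. We also show how to turn any array of sufficiently small spectral norm into a game with a large violation. The constructions use Latin squares, a cyclic product of matrices, elliptic quadrics, and Weyl matrices.
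\end{abstract}

\maketitle

\section{Introduction}

Cubes with prescribed scalar products between parallel layers are studied in design theory \cite{BKRS, BS, KPT, Sh79, YNX}. In quantum information theory, a cube of signs describes a game for three players, or equivalently a tripartite Bell inequality \cite{BV, PV, PWPVJ}. We construct objects from the first subject that solve the following problem from the second.

\begin{problem}\label{prob1}
Give an explicit sequence of three-player XOR games for which the ratio of the entangled bias to the classical bias is unbounded. Can the ratio grow as a power of the number of questions?
\end{problem}

We begin with the definitions. Let $T$ be a nonzero real three-dimensional array. A referee draws a cell $(x,y,z)$ with probability proportional to $|T(x,y,z)|$, and sends one coordinate to each of three players, who cannot communicate. Each player returns a sign. They win if the product of their answers is the sign of $T(x,y,z)$. This is the \emph{XOR game} of~$T$. The \emph{bias} of a strategy is the probability of winning minus the probability of losing. For vectors $a,b,c$, we write $T[a,b,c]=\sum_{x,y,z}T(x,y,z)a(x)b(y)c(z)$.

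\begin{definition}
The \emph{classical value} $\omega(T)$ is the maximum of $T[a,b,c]$ over all vectors with entries $\pm1$. The \emph{entangled value} is
$$\omega^*(T)=\sup\sum_{x,y,z}T(x,y,z)\,\big\langle\xi,(A_x\otimes B_y\otimes C_z)\xi\big\rangle,$$
where $A_x$, $B_y$, $C_z$ are Hermitian involutions on three finite-dimensional Hilbert spaces, and $\xi$ is a unit vector in their tensor product. Dividing by $\sum|T(x,y,z)|$ gives the \emph{classical bias} $\beta(T)$ and the \emph{entangled bias} $\beta^*(T)$. The \emph{violation} of~$T$ is $\beta^*(T)/\beta(T)$.
\end{definition}

The definition extends to any number of players. For two players, Tsirelson~\cite{Ts87} showed that the violation is at most Grothendieck's constant, and asked about three. P\'erez-Garc\'ia, Wolf, Palazuelos, Villanueva, and Junge~\cite{PWPVJ} proved that there is no bound in that case, using operator spaces and random matrices. Bri\"et and Vidick~\cite{BV} expanded a random operator of rank one in the basis of Pauli matrices. With $v$ questions per player, they obtained a violation of order $v^{1/4}$ up to a logarithmic factor, which Pisier~\cite{Pi12} reduced. The violation is always $O(\sqrt v)$, and it is $O(\sqrt d)$ if one player is restricted to dimension~$d$~\cite{BV}. It stays bounded if the players share only GHZ states and EPR pairs~\cite{BBLV, PWPVJ}. Games with independent questions are studied in~\cite{BBBLL}, and~\cite{PV} is a survey.

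These lower bounds are probabilistic and do not exhibit a game. One can find a small game by exhaustive search and pad it with repeated questions, but in time polynomial in~$v$ this gives only a power of $\log v$. We are not aware of an earlier explicit family with polynomial violation. There is a reason for the difficulty: any upper bound on the classical value that is multiplicative under Kronecker products also bounds the entangled value (Proposition~\ref{propbarrier}).

A \emph{layer} of a three-dimensional array is obtained by fixing one coordinate. A \emph{Hadamard cube} of order~$v$ is a $v\times v\times v$ array over $\{1,-1\}$ in which any two distinct parallel layers are orthogonal. In the terminology of Shlichta~\cite{Sh79}, it is a three-dimensional Hadamard matrix of propriety~$3$. Bahmanian, Kr\v{c}adinac, Reli\'c, and Suda~\cite{BKRS} carried this notion over to symmetric designs. They showed that conditions imposed on whole layers, instead of rows, are met by cubes assembled from simple pieces. Three of their operations resemble steps taken here:
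\begin{enumerate}[label=\arabic*.]
\item substituting a Latin square into a matrix, $A(x,L(y,z))$ \cite[Theorem~4.1]{BKRS},
\item multiplying three matrices around a triangle \cite[Theorem~4.8]{BKRS}, and
\item replacing the cells of one cube by three-dimensional blocks \cite[Theorem~4.11]{BKRS}.
\end{enumerate}
The first two have older counterparts for Hadamard matrices; see~\cite{YNX}. In our construction, the game has a factor of the first form and one half of the shared state has the second form. A Kronecker product similar to the third, with a block that comes from an elliptic quadric, controls the classical bias. The following theorem collects our results.

\begin{theorem}\label{tmmain}
\begin{enumerate}[label=\textup{(\roman*)}]
\item[]
\item For every $v=2^{12m}$, $m\ge1$, formulae~\eqref{defT} and~\eqref{defH} define a Hadamard cube~$H$ of order~$v$ with
$$\beta(H)\le 2\sqrt3\,v^{-19/24}\quad\mbox{ and }\quad \beta^*(H)\ge\tfrac{27}{64}\,v^{-3/4}.$$
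In particular, its violation is at least $v^{1/24}/9$.
\item For the same~$v$ and every $\ell\ge1$, there is an explicit game for $2\ell+1$ players with violation at least $(v^{1/24}/9)^\ell$. One player has $v^\ell$ questions and the others have~$v$.
\item For every $d=4^m$, there is an explicit three-player game in which violation $d^{1/4}$ is reached while the first player has $d^2$ questions and a space of dimension~$2d$.
\end{enumerate}
\end{theorem}

Part~(i) answers both questions of Problem~\ref{prob1}. Each entry of~$H$ can be computed deterministically in time polynomial in $\log v$. The exponent $1/24$ is smaller than the exponent $1/4$ known for random games.

In Section~\ref{sec2}, we prove a necessary condition for a violation and two general lemmas. Section~\ref{sec3} constructs an array of propriety~$3$ whose spectral norm is optimal up to a constant factor. Theorem~\ref{tmmain} is proved in Section~\ref{sec4}, and Section~\ref{sec5} lists some remaining problems.

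\section{A necessary condition and the cyclic product}\label{sec2}

We write $[P]=1$ if the statement~$P$ holds, and $[P]=0$ if it does not. Arrays are identified with vectors in tensor products. Scalar products are conjugate-linear in the first argument, and $\|\cdot\|_2$ is the Euclidean norm. In particular, $\langle M,M'\rangle=\tr(M^*M')$ for matrices. For $\Bbbk\in\{\R,\C\}$, the \emph{spectral norm} $\|T\|_\Bbbk$ is the maximum of $|T[a,b,c]|$ over unit vectors with entries in~$\Bbbk$. A real $n_1\times n_2\times n_3$ array satisfies
\begin{equation}\label{specbound}
\omega(T)\le\sqrt{n_1n_2n_3}\;\|T\|_\R.
\end{equation}

The first proposition is an instance of the usual trace method. It is not needed for Theorem~\ref{tmmain}, but it shows which estimates cannot work.

\begin{proposition}\label{propbarrier}
Every real three-dimensional array satisfies $\omega^*(T)\le\limsup_{k}\omega(T^{\otimes k})^{1/k}$, where $T^{\otimes k}$ is the Kronecker power.
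\end{proposition}

\begin{proof}
Fix a strategy, and let $D$ be the order of the Hermitian matrix $M=\sum T(x,y,z)A_x\otimes B_y\otimes C_z$. Then $\tr M^{2k}=D\cdot T^{\otimes2k}[a,b,c]$, where $a(x_1,\ldots,x_{2k})$ is the normalized trace of $A_{x_1}\cdots A_{x_{2k}}$, and $b$, $c$ are defined likewise. These numbers have modulus at most~$1$. Separating real and imaginary parts gives $|\langle\xi,M\xi\rangle|^{2k}\le\tr M^{2k}\le8D\,\omega(T^{\otimes2k})$. Now take roots and let $k\to\infty$.
\end{proof}

For example, orthogonality of the layers of a Hadamard cube gives $\|H\|_\R\le v$, and so $\beta(H)\le v^{-1/2}$. Kronecker powers of~$H$ are again Hadamard cubes, hence $\beta^*(H)\le v^{-1/2}$ as well.

The next lemma is standard. It lets us use two vectors in place of one, and contractions in place of involutions.

\begin{lemma}\label{lmcontr}
Let $A_x:\mathcal H_1\to\mathcal H_1'$, $B_y:\mathcal H_2\to\mathcal H_2'$, $C_z:\mathcal H_3\to\mathcal H_3'$ have operator norm at most~$1$, and let $\psi\in\bigotimes_i\mathcal H_i$, $\varphi\in\bigotimes_i\mathcal H_i'$ be unit vectors. Then there is a strategy on the spaces $\mathcal H_i\oplus\mathcal H_i'$, with state $\xi=(\psi+\varphi)/\sqrt2$, whose value is at least
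$$\sum_{x,y,z}T(x,y,z)\,\mathrm{Re}\,\big\langle\varphi,(A_x\otimes B_y\otimes C_z)\psi\big\rangle.$$
\end{lemma}

\begin{proof}
Replace each operator~$A$ by the Hermitian contraction $\left[\begin{smallmatrix}0&A^*\\A&0\end{smallmatrix}\right]$. The value of these operators on~$\xi$ is the displayed sum. A Hermitian contraction is a convex combination of Hermitian involutions, and the value is affine in each operator. We can therefore replace the operators by involutions, one at a time, without decreasing the value.
\end{proof}

Let $I,J,K$ be finite sets. The \emph{cyclic product} of the identity matrices on these sets is the array~$\Delta$ on $(J\times K)\times(I\times J)\times(I\times K)$ given by
$$\Delta\big((j,k),(i,j'),(i',k')\big)=[j=j']\,[i=i']\,[k=k'].$$
It is also known as the matrix multiplication tensor. Its parallel layers are orthogonal, and $\|\Delta\|_2^2=|I||J||K|$. If the rows of a matrix~$M$ are indexed by $I\times J$ and its columns by $I\times K$, the \emph{partial trace} $\tr_IM$ is the $J\times K$ matrix with entries $\sum_iM((i,j),(i,k))$.

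The following lemma says that replacing each $1$-entry of~$\Delta$ by a block~$E$ gives an array of spectral norm at most that of~$E$. It is a form of the known fact that tensoring with an identity channel preserves maximal output norms; cf.~\cite{AHW}.

\begin{lemma}\label{lmcyclic}
Let $E$ be an array over~$\Bbbk$ with layers $E_s=E(s,\cdot,\cdot)$, $s\in S$. Let $X,Y,Z$ be matrices over~$\Bbbk$ such that $(X\otimes Y\otimes Z^\top)E$ has the same index sets as~$\Delta$. Then
\begin{equation}\label{cyclicid}
\big\langle\Delta,(X\otimes Y\otimes Z^\top)E\big\rangle=\sum_{s\in S}\sum_{j,k}X\big((j,k),s\big)\cdot\tr_I(YE_sZ)(j,k),
\end{equation}
and the modulus of this number is at most $\|E\|_\Bbbk\|X\|_2\|Y\|_2\|Z\|_2$.
\end{lemma}

\begin{proof}
The operator $Y\otimes Z^\top$ takes $E_s$ to $YE_sZ$, which gives~\eqref{cyclicid}. Let $y_{ij}$ be row $(i,j)$ of~$Y$, and $z_{ik}$ column $(i,k)$ of~$Z$, so that $\tr_I(YE_sZ)(j,k)=\sum_iy_{ij}E_sz_{ik}$. By the definition of the spectral norm, the vector $(y_{ij}E_sz_{ik})_{s\in S}$ has length at most $\|E\|_\Bbbk\|y_{ij}\|_2\|z_{ik}\|_2$. The triangle and Cauchy--Schwarz inequalities give
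$$\sum_{s\in S}\big|\tr_I(YE_sZ)(j,k)\big|^2\le\|E\|_\Bbbk^2\Big(\sum_i\|y_{ij}\|_2^2\Big)\Big(\sum_i\|z_{ik}\|_2^2\Big).$$
The sum of the right side over $j$ and~$k$ is $\|E\|_\Bbbk^2\|Y\|_2^2\|Z\|_2^2$. One more application of Cauchy--Schwarz, to~\eqref{cyclicid}, finishes the proof.
\end{proof}

\section{Elliptic quadrics and Weyl matrices}\label{sec3}

From now on, $r=2^m$, $q=r^2$, and $\F=\F_q$. Let $\Tr$ be the trace from $\F$ to~$\F_2$, and put $\chi(a)=(-1)^{\Tr a}$. A bar always denotes the automorphism $\bar a=a^r$, applied to vectors coordinatewise. We have $\chi(\bar a)=\chi(a)$. Also $\chi(a\bar a)=1$, because $\Tr$ vanishes on~$\F_r$. Fix $\theta,\delta\in\F$ with $\theta+\bar\theta=1$ and $\Tr\delta=1$. For $t\in\F$, let
$$t^\sharp=t\ \mbox{ if }t\ne0,\qquad 0^\sharp=1.$$

For $p,e\in\F^2$, let
$$N(p)=p_1^2+p_1p_2+\delta p_2^2,\qquad e\wedge p=e_1p_2+e_2p_1.$$
Then $N(p+e)=N(p)+N(e)+e\wedge p$. The form~$N$ is irreducible, so it is the norm form of $\F_{q^2}$ over~$\F$. It takes the value~$0$ once, and every other value $q+1$ times. For $\gamma\ne0$, we have
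\begin{equation}\label{square}
e\wedge p+\gamma N(p)=\gamma N(p+e/\gamma)+N(e)/\gamma.
\end{equation}
Since $\sum_p\chi(aN(p))=1-(q+1)=-q$ for $a\neq0$, it follows that
\begin{equation}\label{gauss}
\sum_{p\in\F^2}\chi\big(\tau(e\wedge p+\gamma N(p))\big)=-q\,\chi\big(\tau N(e)/\gamma\big),\quad\mbox{ for }\tau,\gamma\ne0.
\end{equation}

For $u=(u_0,u_1,u_2,u_3)\in\F^4$, we write
$$u'=(u_1,u_2,u_3),\qquad\hat u=(u_1,u_2),\qquad f_u(p)=\hat u\wedge p+u_3N(p).$$
A dot denotes the standard bilinear form. Let $S\subseteq\F^4$ consist of the $q^3$ distinct vectors
$$s(t,p)=\Big(t,\ \overline{t^\sharp p_2},\ \overline{t^\sharp p_1},\ \overline{t^\sharp N(p)}\Big),\quad\mbox{ for }t\in\F,\ p\in\F^2.$$
They satisfy
\begin{equation}\label{pairing}
u\cdot\overline{s(t,p)}=u_0\bar t+t^\sharp f_u(p).
\end{equation}

Up to an additive automorphism of~$\F^4$ and a change on the hyperplane $t=0$, the set~$S$ is the cone over an elliptic quadric of $PG(3,q)$. That cone is a classical partial difference set~\cite{CK}. Its nontrivial character sums can be large, but only when they are negative; see~\cite{RST} for this phenomenon in graphs. We need the same property for~$S$.

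\begin{lemma}\label{lmchar}
Let $\lambda(u)=\sum_{s\in S}\chi(u\cdot\bar s)$. Then $\lambda(0)=q^3$, and $\lambda(u)\le2q$ for $u\ne0$.
\end{lemma}

\begin{proof}
Let $n$ be the number of solutions of $f_u(p)=\bar u_0$. By~\eqref{pairing} and $\chi(u_0\bar t)=\chi(t\bar u_0)$, the terms with $t\ne0$ add up to $qn-q^2$. Hence,
$$\lambda(u)=qn-q^2+\sum_{p\in\F^2}\chi(f_u(p)).$$
If $u'=0$ and $u_0\ne0$, then $n=0$ and the last sum is~$q^2$. If $u_3=0$ and $\hat u\ne0$, then $n=q$ and the last sum is~$0$. In both cases $\lambda(u)=0$. If $u_3\ne0$, then $n\le q+1$ by~\eqref{square}, and the last sum is $\pm q$ by~\eqref{gauss}.
\end{proof}

Next, we recall the Weyl matrices in a convenient normalization.

\begin{lemma}\label{lmweyl}
There are unitary matrices $U_a$, $a\in\F$, of order~$r$ such that $U_0$ is the identity, $\tr U_a=0$ for $a\ne0$, and
$$U_aU_b=\chi(\theta a\bar b)\,U_{a+b}=\chi(a\bar b)\,U_bU_a.$$
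\end{lemma}

\begin{proof}
Let $R_a$ be the signed permutation matrix of order~$q$ that takes the basis vector indexed by $b\in\F$ to $\chi(\theta a\bar b)$ times the one indexed by $a+b$. These matrices satisfy the first equation. They satisfy the second because $\chi(\theta a\bar b+\theta b\bar a)=\chi((\theta+\bar\theta)a\bar b)$. They are linearly independent and span a $*$-algebra of dimension~$r^2$. Each $R_a$ with $a\ne0$ anticommutes with some~$R_b$, so the centre of this algebra consists of scalars. It is therefore $*$-isomorphic to the algebra of complex matrices of order~$r$. Let $U_a$ be the image of~$R_a$. For $a\ne0$, the matrix $U_a$ is conjugate to $-U_a$, and so has trace zero.
\end{proof}

For $u\in\F^4$, define unitary matrices of orders $r^3$ and $r^4=q^2$ by
$$V_{u'}=U_{u_1}\otimes U_{u_2}\otimes U_{u_3},\qquad W_u=U_{u_0}^\top\otimes V_{u'}.$$
Both families are orthogonal bases of the respective matrix spaces, with $\|V_{u'}\|_2^2=r^3$ and $\|W_u\|_2^2=q^2$. Taking the transpose into account, Lemma~\ref{lmweyl} gives
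\begin{equation}\label{weylrel}
W_uW_w=\chi(\theta\,u\cdot\bar w+u_0\bar w_0)\,W_{u+w}=\chi(u\cdot\bar w)\,W_wW_u.
\end{equation}
In particular, $W_u^*=\pm W_u$.

\begin{theorem}\label{tmblock}
Let $E$ be the $q^3\times q^2\times q^2$ array with layers $E_s=W_s$, $s\in S$. Then distinct parallel layers of~$E$ are orthogonal in all three directions, $\|E\|_2=q^{5/2}$, and
$$\|E\|_\C\le\sqrt{6q}.$$
\end{theorem}

\begin{proof}
The first two claims hold because the~$W_s$ are unitary and mutually orthogonal. For unit vectors $y,z\in\C^{q^2}$, let $F(y,z)=\sum_{s\in S}|y^*W_sz|^2$. We must show that $F(y,z)\le6q$. Note that $F(y,z)=F(z,y)$, since $W_s^*=\pm W_s$.

Consider the linear map $\Phi(M)=\sum_{s\in S}W_sMW_s^*$. By~\eqref{weylrel}, $\Phi(W_u)=\lambda(u)W_u$. The matrices $W_u/q$ form an orthonormal basis, and $W_0$ is the identity. Thus, Lemma~\ref{lmchar} gives
$$\langle M,\Phi(M)\rangle=\sum_{u\in\F^4}\lambda(u)\,\frac{|\langle W_u,M\rangle|^2}{q^2}\le q\,|\tr M|^2+2q\,\|M\|_2^2.$$
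Take $M=yy^*+zz^*$. Then $\tr M=2$ and $\|M\|_2\le2$, so the right side is at most $12q$. The left side is $F(y,y)+F(z,z)+2F(y,z)\ge2F(y,z)$.
\end{proof}

\begin{remark}\textup{
Every array of the same size and Euclidean norm has spectral norm at least~$\sqrt q$, as one of its $q^4$ rows in the first direction has at least this length. The bound of Theorem~\ref{tmblock} is far from multiplicative. Indeed, the matrices $W_s\otimes W_s$ are commuting Hermitian involutions, so some signed sum of them has operator norm~$q^3$. This gives $\|E\otimes E\|_\C\ge q^{3/2}$, and it is how we avoid the obstacle of Proposition~\ref{propbarrier}. Related bounds for sums of squared expectations, in terms of the Lov\'asz number, appear in~\cite{dGHG, HOD}. An earlier explicit failure of multiplicativity, by a bounded factor, comes from the antisymmetric subspace~\cite{GHP}.
}\end{remark}

\section{Infinite families of games with large violation}\label{sec4}

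\subsection{Construction using elliptic quadrics}

Define a $q^6\times q^4\times q^4$ array~$T$ over $\{1,-1\}$ by
\begin{equation}\label{defT}
T\big((g,e),u,w\big)=\chi\left(g\cdot(u+w)+\theta\,u\cdot\bar w+\frac{(u_0+w_0)^\sharp\,N(e+\hat u)}{u_3^\sharp}\right),
\end{equation}
for $g,u,w\in\F^4$ and $e\in\F^2$. The first term gives a Sylvester Hadamard matrix with the Latin square $u+w$ substituted for its column index. We extend~$T$ to a cube of order $v=q^6=2^{12m}$ by
\begin{equation}\label{defH}
H\big((g,e),(u,\mu),(w,\nu)\big)=T\big((g,e),u,w\big)\,\chi(\mu\cdot\nu),\quad\mbox{ for }\mu,\nu\in\F^2.
\end{equation}
The field can be constructed deterministically in time polynomial in~$m$~\cite{Sho}, and $\theta$, $\delta$ are found by linear algebra over~$\F_2$. Each entry can then be computed in time polynomial in~$m$.

\begin{proposition}\label{prophad}
The array~$H$ is a Hadamard cube.
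\end{proposition}

\begin{proof}
Since $\chi(\mu\cdot\nu)$ is a Hadamard matrix, it suffices to show that distinct parallel layers of~$T$ are orthogonal. For two values of~$u$, or two values of~$w$, the sum over~$g$ already vanishes. For the layers $(g,e)$ and $(\tilde g,\tilde e)$, we use $u$ and $h=u+w$ as summation variables. The scalar product is
$$\sum_{u,h\in\F^4}\chi\Big((g+\tilde g)\cdot h+\big(N(e)+N(\tilde e)+(e+\tilde e)\wedge\hat u\big)\,h_0^\sharp/u_3^\sharp\Big).$$
If $e\ne\tilde e$, the sum over $\hat u$ vanishes. If $e=\tilde e$ and $g\ne\tilde g$, the sum over~$h$ vanishes.
\end{proof}

We now express~$T$ through the array~$E$ of Theorem~\ref{tmblock} and the cyclic product~$\Delta$ with $|I|=r$ and $J=K$ of size~$r^3$. Here $I$ indexes the first tensor factor of~$W_u$, so that $\tr_IW_u=r\,[u_0=0]\,V_{u'}$. For $g'\in\F^3$, let
$$O_{g'}=r^{-3}\sum_{k\in\F^3}\chi(g'\cdot k)\,V_k.$$
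As $V_k^*V_{k+l}=\chi(\theta\,k\cdot\bar l)V_l$ and $\theta\neq0$, we have
$$O_{g'}^*O_{g'}=q^{-3}\sum_{l\in\F^3}\chi(g'\cdot l)V_l\sum_{k\in\F^3}\chi(\theta\,k\cdot\bar l)=V_0,$$
so $O_{g'}$ is unitary. Orthogonality of the~$V_k$ gives
\begin{equation}\label{Orel}
\langle O_{g'},V_k\rangle=\chi(g'\cdot k),\qquad\langle O_{g'},O_{\tilde g'}\rangle=r^3\,[g'=\tilde g'].
\end{equation}
For $g\in\F^4$, $e\in\F^2$, and $s=s(t,p)\in S$, define the $J\times K$ matrix
$$A_{g,e}(s)=-r^{-3/2}\,\chi\big(\theta t\bar t+g_0t+t^\sharp\,e\wedge p\big)\,V_{s'}O_{g'}.$$
It has Euclidean norm~$1$. Let $X_{g,e}$ be the matrix with rows indexed by $J\times K$ and columns by~$S$, whose column~$s$ lists the complex conjugates of the entries of $A_{g,e}(s)$.

\begin{lemma}\label{lmkey}
\begin{enumerate}[label=\textup{(\roman*)}]
\item[]
\item The matrices $X_{g,e}$ are mutually orthogonal, and $\|X_{g,e}\|_2^2=q^3$.
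\item The columns $s(t,p)$ of $X_{g,e}$ with $t\ne0$ and $p\ne0$ are orthonormal.
\item Let $h=u+w$ and $s=s(t,p)$. Then
\begin{equation}\label{term}
\big\langle A_{g,e}(s),\tr_I(W_uW_sW_w)\big\rangle=-q^{-1/4}\,[t=h_0]\,\chi\Big(g\cdot h+\theta\,u\cdot\bar w+t^\sharp\big(e\wedge p+f_u(p)\big)\Big).
\end{equation}
\item If $u_3\ne0$, then
\begin{equation}\label{key}
\big\langle\Delta,(X_{g,e}\otimes W_u\otimes W_w^\top)E\big\rangle=q^{3/4}\,T\big((g,e),u,w\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{Orel},
$$\sum_{s\in S}\big\langle A_{g,e}(s),A_{\tilde g,\tilde e}(s)\big\rangle=[g'=\tilde g']\sum_{t,p}\chi\big((g_0+\tilde g_0)t+t^\sharp(e+\tilde e)\wedge p\big).$$
Since $t^\sharp\ne0$, summing over~$p$ and then over~$t$ gives $q^3\,[g=\tilde g]\,[e=\tilde e]$.

(ii) The matrices $V_{s'}O_{g'}$ are orthogonal for distinct~$s'$, so it is enough to recover $(t,p)$ from~$s'$. For $t\ne0$ and $p\ne0$, the vector~$s'$ determines $tp$ and $tN(p)\ne0$. Then $t=N(tp)/(tN(p))$, and $p$ follows.

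(iii) By~\eqref{weylrel},
$$W_uW_sW_w=\chi(u\cdot\bar s+\theta\,u\cdot\bar w+u_0\bar w_0)\,W_sW_h.$$
By Lemma~\ref{lmweyl}, $\tr_I(W_sW_h)=r\,[t=h_0]\,\chi(\theta t\bar t)\,V_{s'}V_{h'}$. If $t=h_0$, then $\chi(u_0\bar t+u_0\bar w_0)=\chi(u_0\bar u_0)=1$. Together with~\eqref{pairing}, this gives
$$\tr_I(W_uW_sW_w)=r\,[t=h_0]\,\chi\big(\theta t\bar t+\theta\,u\cdot\bar w+t^\sharp f_u(p)\big)\,V_{s'}V_{h'}.$$
Now~\eqref{term} follows from $\langle V_{s'}O_{g'},V_{s'}V_{h'}\rangle=\chi(g'\cdot h')$ and $r^{-1/2}=q^{-1/4}$.

(iv) By~\eqref{cyclicid}, the left side of~\eqref{key} is the sum of~\eqref{term} over $s\in S$. We have $e\wedge p+f_u(p)=(e+\hat u)\wedge p+u_3N(p)$. The sum over~$p$ is therefore given by~\eqref{gauss}, with $\tau=h_0^\sharp$, $\gamma=u_3$, and $e+\hat u$ in place of~$e$.
\end{proof}

Both estimates are derived from~\eqref{key}. We start with the classical one.

\begin{theorem}\label{tmclass}
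We have $\|T\|_\R\le2\sqrt3\,q^{13/4}$ and $\beta(H)\le2\sqrt3\,q^{-19/4}$.
\end{theorem}

\begin{proof}
Let $a,b,c$ be real vectors, and assume first that $b(u)=0$ whenever $u_3=0$. Put
$$X=\sum_{g,e}a(g,e)X_{g,e},\qquad Y=\sum_ub(u)W_u,\qquad Z=\sum_wc(w)W_w.$$
By orthogonality, $\|X\|_2=q^{3/2}\|a\|_2$, $\|Y\|_2=q\|b\|_2$, and $\|Z\|_2=q\|c\|_2$. Equation~\eqref{key} gives $q^{3/4}\,T[a,b,c]=\langle\Delta,(X\otimes Y\otimes Z^\top)E\rangle$. By Lemma~\ref{lmcyclic} and Theorem~\ref{tmblock},
\begin{equation}\label{partbound}
|T[a,b,c]|\le\sqrt6\,q^{13/4}\,\|a\|_2\|b\|_2\|c\|_2.
\end{equation}

Changing $u_3$ from $0$ to~$1$ in~\eqref{defT} multiplies the entry by $\chi(g_3)\chi(\theta\bar w_3)$. These two signs can be absorbed into $a$ and~$c$. Hence,~\eqref{partbound} also holds if $b$ is supported on $u_3=0$. An arbitrary~$b$ is the sum of two orthogonal vectors of these two kinds, whose lengths add up to at most $\sqrt2\,\|b\|_2$. This proves the bound on $\|T\|_\R$.

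For a real unit vector~$a$, the matrix $\sum_xa(x)H(x,\cdot,\cdot)$ is the Kronecker product of $\sum_xa(x)T(x,\cdot,\cdot)$ and a Hadamard matrix of order~$q^2$. The latter has operator norm~$q$, so $\|H\|_\R=q\|T\|_\R$. Finally,~\eqref{specbound} gives $\beta(H)\le q^{-9}\|H\|_\R$.
\end{proof}

\begin{theorem}\label{tmquant}
We have $\beta^*(H)\ge(1-1/q)^3\,q^{-9/2}$. This bias is reached with spaces of dimensions $2q^3$, $2q^2$, and $2q^2$.
\end{theorem}

\begin{proof}
We first treat~$T$, and apply Lemma~\ref{lmcontr} to the unit vectors $\psi=q^{-5/2}E$ and $\varphi=q^{-7/4}\Delta$. The first player uses $X_{g,e}$, with the columns $s(t,p)$ replaced by zero whenever $t=0$ or $p=0$. This is a contraction by Lemma~\ref{lmkey}~(ii). The second player uses $[u_3\ne0]\,W_u$, and the third uses~$W_w^\top$. For a given cell, let $\kappa$ be the scalar product of~$\varphi$ with the image of~$\psi$ under the tensor product of these three operators.

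If $u_3=0$, then $\kappa=0$. Otherwise, $q^{17/4}\kappa$ is the sum of the real numbers~\eqref{term} over $t\ne0$ and $p\ne0$. This sum vanishes if $u_0=w_0$. If $u_0\ne w_0$, it differs from~\eqref{key} by the single term with $t=h_0$ and $p=0$, which has modulus~$q^{-1/4}$. In that case,
$$T\big((g,e),u,w\big)\,\kappa\ge q^{-17/4}\big(q^{3/4}-q^{-1/4}\big)=(1-1/q)\,q^{-7/2}.$$
The proportion of cells with $u_3\ne0$ and $u_0\ne w_0$ is $(1-1/q)^2$. Thus, $\beta^*(T)\ge(1-1/q)^3q^{-7/2}$.

In the game of~$H$, the players use the same strategy, and the last two multiply their answers by $\chi(\mu_1\mu_2)$ and $\chi(\nu_1\nu_2)$, respectively. This multiplies the bias by the average of
$$\chi(\mu_1\mu_2+\mu\cdot\nu+\nu_1\nu_2)=\chi\big((\mu_1+\nu_2)(\mu_2+\nu_1)\big),$$
which is $1/q$.
\end{proof}

Since $v=q^6$ and $q\ge4$, Proposition~\ref{prophad} and Theorems~\ref{tmclass} and~\ref{tmquant} prove Theorem~\ref{tmmain}~(i). The next corollary is part~(ii).

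\begin{corollary}
For $\ell\ge1$, the $(2\ell+1)$-dimensional array
$$G\big((x_1,\ldots,x_\ell),y_1,z_1,\ldots,y_\ell,z_\ell\big)=\prod_{i=1}^\ell H(x_i,y_i,z_i)$$
has violation at least $(v^{1/24}/9)^\ell$.
\end{corollary}

\begin{proof}
Fix classical strategies $b_i,c_i$ for the last $2\ell$ players. The best reply of the first player has value $\prod_i\sum_x\big|\sum_{y,z}H(x,y,z)b_i(y)c_i(z)\big|\le\omega(H)^\ell$. Tensor products of entangled strategies show that $\omega^*(G)\ge\omega^*(H)^\ell$.
\end{proof}

\begin{remark}\textup{
The games can also be taken to be symmetric designs of propriety~$3$. The array $(-1)^{x(y+z)+y}$ on $\{0,1\}^3$ is a Hadamard cube whose layers in the first direction have sum zero. Let $H_0$ be the Kronecker product of the three arrays obtained from it by cyclic shifts of the coordinates. Then $H\otimes H_0$ is a Hadamard cube with all layer sums zero. By~\cite[Lemma~4.4]{BKRS}, its $(-1)$-entries form a $\mathcal C^3_3(8v,32v^2,16v^2)$-cube. The violation is still $\Omega(v^{1/24})$, because $\|H\otimes H_0\|_\R\le8^3\|H\|_\R$ and $\beta^*(H\otimes H_0)\ge\beta^*(H)\beta(H_0)$.
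}\end{remark}

\subsection{Construction from an arbitrary block}

If we do not insist on entries $\pm1$, any array of small spectral norm can take the place of~$E$. As in~\cite{BV, Pi12}, we expand an operator of rank one in a basis of Pauli matrices. The new point is to take~$\Delta$ as one of its two vectors, so that Lemma~\ref{lmcyclic} replaces the probabilistic estimate.

For $n=2^k$, the \emph{real Pauli matrices} of order~$n$ have entries $(-1)^{b\cdot z}[y=z+a]$, where $y,z\in\F_2^k$ index the rows and columns, and $a,b\in\F_2^k$ index the matrix. These are $n^2$ signed permutation matrices, and any two of them have scalar product zero.

\begin{theorem}\label{tmtransfer}
Let $|I|,|J|,|K|$ be powers of~$2$, and let $E$ be a nonzero real array with the same index sets as~$\Delta$, of sizes $n_1,n_2,n_3$. Let $P_x,P_y',P_z''$ run over the real Pauli matrices of these orders. Then the $n_1^2\times n_2^2\times n_3^2$ array
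$$G(x,y,z)=\big\langle\Delta,(P_x\otimes P_y'\otimes P_z'')E\big\rangle$$
has violation at least $\|E\|_2\big/\big((n_1n_2n_3)^{1/4}\,\|E\|_\R\big)$.
\end{theorem}

\begin{proof}
Let $n=n_1n_2n_3$, so that $\|\Delta\|_2=n^{1/4}$. The matrices $n^{-1/2}P_x\otimes P_y'\otimes P_z''$ form an orthonormal basis. Parseval's identity for the rank-one matrix $\Delta E^\top$ gives $\sum G(x,y,z)^2=n\|\Delta\|_2^2\|E\|_2^2$. Lemma~\ref{lmcontr}, applied to the Pauli matrices and the normalized vectors $E$ and~$\Delta$, now yields
$$\omega^*(G)\ge n\|\Delta\|_2\|E\|_2=n^{5/4}\|E\|_2.$$
A signed sum of all Pauli matrices of order~$n_i$ has Euclidean norm $n_i^{3/2}$. Hence, $\omega(G)\le n^{3/2}\|E\|_\R$ by Lemma~\ref{lmcyclic}.
\end{proof}

The following consequence is Theorem~\ref{tmmain}~(iii). Its dependence on the smallest dimension is better than in Theorem~\ref{tmquant}, but the other two players have exponentially many questions.

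\begin{corollary}\label{corcliff}
For $d=4^m$, there is an explicit $d^2\times4^d\times4^d$ array for which violation $d^{1/4}$ is reached with a first space of dimension~$2d$.
\end{corollary}

\begin{proof}
For $s=1,\ldots,d$, let
$$E_s=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]^{\otimes(s-1)}\otimes\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]\otimes\left[\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right]^{\otimes(d-s)}.$$
These are anticommuting symmetric involutions of order~$2^d$. For a real unit vector~$a$, the matrix $\sum_sa(s)E_s$ is again a symmetric involution. The array with these layers thus has $\|E\|_\R=1$ and $\|E\|_2^2=d\,2^d$. Apply Theorem~\ref{tmtransfer} with $|J|=|K|=2^m$ and $|I|=2^{d-m}$.
\end{proof}

\section{Concluding remarks and research directions}\label{sec5}

Theorem~\ref{tmmain}~(i) has two further consequences. If one player is restricted to dimension~$d$, the entangled bias is $O(\sqrt d)$ times the classical bias~\cite{BV}. Hence, every strategy for~$H$ with bias $\Omega(v^{-3/4})$ needs dimension $\Omega(v^{1/12})$ for each of the three players. Also, Proposition~\ref{propbarrier} gives
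$$\limsup_{k\to\infty}\beta(H^{\otimes k})^{1/k}\ge\tfrac19\,v^{1/24}\beta(H).$$
The classical bias of these explicit games therefore fails to be multiplicative by a polynomial factor.

We have not matched the random games of~\cite{BV, Pi12}, either in the number of questions or in the dimension.

\begin{problem}
Construct explicit games with $v$ questions per player and violation $v^{1/4-o(1)}$, or with violation $d^{1/2-o(1)}$ on three spaces of dimension~$d$.
\end{problem}

The bound in Theorem~\ref{tmtransfer} cannot give this. A real cube of order~$n$ satisfies $\|E\|_\R\ge\|E\|_2/n$, so with $v=n^2$ questions the bound is at most~$v^{1/8}$. To go further along these lines, one would have to replace~$\Delta$ by a second array of small spectral norm, while keeping control of the Kronecker product of the two.

Finally, our examples raise a question about the designs themselves.

\begin{problem}
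Determine the order of growth of the largest violation of a Hadamard cube of order~$v$. Is the violation bounded for cubes of propriety~$2$, in which every layer is a Hadamard matrix?
\end{problem}

\end{document}
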